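\documentclass[11pt]{article}
\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:dichotomy}}

\title{Coloring \texorpdfstring{$K_{s,t}$}{Kst}-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodall and Seymour conjectured that every $K_{s,t}$-minor-free graph is
$(s+t-1)$-colorable, and Kostochka proved this for $t>C(s\log s)^3$.
Using a weighted contraction argument, we show that every
$K_{s,t}$-minor-free graph is $(t+O(s))$-colorable, for all $s$ and $t$.
We then prove the conjecture itself for $t\geq Cs\log\log s$.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. The chromatic number and the clique
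number of $G$ are written $\chi(G)$ and $\omega(G)$, and $h(G)$ is the largest
order of a complete minor of $G$. Let $K^*_{s,t}$ be the graph obtained from
$K_{s,t}$ by making the side of size $s$ a clique.

Hadwiger~\cite{hadwiger} conjectured that $\chi(G)\leq h(G)$. The following
relaxation was proposed by Woodall~\cite{woodall} and, independently, by
Seymour (see~\cite{kostochka1}).

\begin{conjecture}[Woodall--Seymour]\label{conj:ws}
For all integers $t\geq s\geq1$, every $K_{s,t}$-minor-free graph is
$(s+t-1)$-colorable.
\end{conjecture}

The graph $K_{s+t-1}$ shows that the bound would be sharp. Woodall also
conjectured the list version, which Steiner~\cite{steiner} disproved.
Hadwiger's conjecture was recently disproved by OpenAI~\cite{openai-counter}.
On the positive side, after progress by Delcourt and Postle~\cite{dp},
Lin~\cite{lin}, and Liu and Luo~\cite{liu-luo}, Norin and Steiner~\cite{ns}
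proved that $\chi(G)=O(h(G))$. The bound $\chi(G)\leq30h(G)$ is obtained
in~\cite{thirty}, and it gives $30(s+t)$ colors in Conjecture~\ref{conj:ws}.

Bounds in which $t$ has coefficient one were known when $t$ is much larger
than $s$. Kostochka and Prince~\cite{kp} showed that if $t/\log_2t\geq1000s$,
then average degree $t+8s\log_2s$ forces a $K^*_{s,t}$ minor.
Kostochka~\cite{kostochka1} proved Conjecture~\ref{conj:ws} for $t$
sufficiently large in terms of $s$. To our knowledge, the widest range obtained
for general $s$ is given by his later theorem.

\begin{theorem}[Kostochka~\cite{kostochka2}]\label{thm:kostochka}
There is an absolute constant $C_{\ref{thm:kostochka}}$ such that, for $s\geq2$
and $t>C_{\ref{thm:kostochka}}(s\log s)^3$, every $K^*_{s,t}$-minor-free graph
is $(s+t-1)$-colorable.
\end{theorem}

Our first result proves Conjecture~\ref{conj:ws}, for all $s$ and $t$, up to
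the coefficient of $s$.

\begin{theorem}\label{thm:linear}
There is an absolute constant $C_{\ref{thm:linear}}$ such that, for all integers
$s,t\geq1$, every $K^*_{s,t}$-minor-free graph $G$ satisfies
\[
  \chi(G)\leq t+C_{\ref{thm:linear}}s.
\]
\end{theorem}

Our second result improves Theorem~\ref{thm:kostochka} to an almost linear range.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C_{\ref{thm:exact}}$ such that, for all integers
$s\geq3$ and $t\geq C_{\ref{thm:exact}}s\log\log s$, every
$K^*_{s,t}$-minor-free graph $G$ satisfies
\[
  \chi(G)\leq s+t-1.
\]
\end{theorem}

Both theorems apply to $K_{s,t}$-minor-free graphs. Since $K^*_{s,1}=K_{s+1}$,
the counterexample in~\cite{openai-counter} shows that Theorem~\ref{thm:exact}
needs some lower bound on $t$. We do not prove the exact bound of
Conjecture~\ref{conj:ws} for $t<C_{\ref{thm:exact}}s\log\log s$.

In Section~\ref{sec:prelim} we show that a graph has either a clique of order
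close to its chromatic number or a large $K^*_{s,t}$ minor.
Theorems~\ref{thm:linear} and~\ref{thm:exact} are deduced in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Logarithms without a base are natural. We write $v(G)$ for the order of $G$ and
$\alpha(G)$ for its independence number. The \emph{density} of $G$ is
$|E(G)|/v(G)$. We often identify a vertex set with the subgraph it induces.
Given nonnegative vertex weights $w$, let $w(U)$ be the total weight of $U$, and
let $\alpha_w(U)$ be the largest weight of an independent subset of $U$. We call
$U$ \emph{$R$-dense} if $w(U)>R\alpha_w(U)$. Such a set has chromatic number
greater than $R$.

Two disjoint vertex sets \emph{touch} if an edge joins them. A
\emph{$K^*_{s,t}$ model} consists of disjoint nonempty connected sets, $s$
\emph{hubs} and $t$ \emph{pages}, such that each hub touches all the other sets.
A real value of $t$ is rounded up to a nonnegative integer. A
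\emph{$\rho$-block of size $N$} is a $\rho$-connected graph with a
$K^*_{2\rho,N}$ minor. For example, $K_n$ is a $\rho$-block of size $n-2\rho$
when $n>2\rho$.

We need the list form of the linear bound. See also~\cite{gu-xu} for a shorter
proof.

\begin{theorem}[OpenAI~\cite{openai-list}]\label{thm:list}
There is an absolute constant $C_{\ref{thm:list}}\geq1$ such that every nonempty
graph $G$ has list chromatic number at most $C_{\ref{thm:list}}h(G)$.
\end{theorem}

\begin{theorem}[Nguyen~\cite{nguyen}]\label{thm:nguyen}
For every integer $\rho\geq1$, every graph $G$ with $\chi(G)\geq4\rho$ has a
$\rho$-connected subgraph $H$ with $\chi(H)\geq\chi(G)-2\rho$.
\end{theorem}

\begin{theorem}[Thomas--Wollan~\cite{tw}]\label{thm:tw}
In a $10\ell$-connected graph, any $\ell$ disjoint pairs of vertices can be
joined by $\ell$ disjoint paths.
\end{theorem}

Lin~\cite{lin} colors small $K_t$-minor-free graphs by contracting stars where
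earlier arguments deleted independent sets. We too shrink the graph by contraction. Deleting
independent sets reduces a graph to $O(\chi)$ vertices only after a number of
rounds that grows with its order. We instead find connected
bipartite sets of nearly equal weight, and contract these. This costs only a
factor of two in the weighted independence number, and it leads to the following
dichotomy.

\begin{theorem}\label{thm:dichotomy}
There is an absolute constant $C_{\ref{thm:dichotomy}}$ with the following
property. If $s\geq1$ is an integer and
$\chi(G)\geq m\geq C_{\ref{thm:dichotomy}}s$, then $\omega(G)\geq2m/3$ or $G$
has a $K^*_{s,\,1.1m}$ minor.
\end{theorem}

Its proof follows Lemma~\ref{lem:merge}. We begin with a lemma on connected
bipartite sets. Connected sets with a heavy independent subset were already used by Reed
and Seymour~\cite{reed-seymour}.

\begin{lemma}\label{lem:star}
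Let $R\geq1$ and $\theta>0$. Suppose that every connected induced bipartite
subgraph of a weighted graph $G$ has weight less than $\theta$, and that no set
of weight at most $(R+1)\theta$ is $R$-dense. Then $w(G)\leq2R\alpha_w(G)$.
\end{lemma}

\begin{proof}
No set $L$ with $\alpha_w(L)<\theta$ is $R$-dense. Otherwise $w(L)>(R+1)\theta$,
and deleting vertices one at a time gives an $R$-dense subset with weight in
$(R\theta,(R+1)\theta]$.

We use induction on $v(G)$, the empty graph being trivial. Choose a vertex $v$
and put $L_0=I_0=\{v\}$. Let $L_{j+1}$ consist of the neighbors of $I_j$ outside
$L_0\cup\dots\cup L_j$, and let $I_{j+1}$ be an independent subset of $L_{j+1}$
of maximum weight. Thus, after $I_0\cup\dots\cup I_j$ has been contracted to one
vertex, $I_{j+1}$ is the leaf set of the next star to be contracted.

The set $T=\bigcup_jI_j$ is connected, and its edges join consecutive sets
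$I_j$. Hence $T$ is bipartite and $w(T)<\theta$. In particular
$\alpha_w(L_j)<\theta$, so $w(L_j)\leq Rw(I_j)$ for every $j$. Since the closed
neighborhood $N[T]$ equals $\bigcup_jL_j$, we have
$w(N[T])\leq Rw(T)\leq2R\alpha_w(T)$. Now apply induction to $G-N[T]$ and use
$\alpha_w(G)\geq\alpha_w(T)+\alpha_w(G-N[T])$.
\end{proof}

The contracted graph will have bounded independence number. For such graphs we
use the observation of Duchet and Meyniel~\cite{dm} that a connected graph $H$
has a connected dominating set with at most $2\alpha(H)-1$ vertices.

\begin{lemma}\label{lem:alpha}
Let $a,\rho\geq1$ be integers, and let $\alpha(J)\leq a$. One can delete at most
$8a^2\rho$ vertices from $J$ so that each remaining component $H$ is a
$\rho$-block of size $v(H)-4a\rho$.
\end{lemma}

\begin{proof}
Put $\kappa=4a\rho$. While some component can be disconnected by deleting fewer
than $\kappa$ vertices, delete them. There are never more than $a$ components,
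so this happens at most $a$ times. Then delete all components with at most
$\kappa$ vertices. At most $2a\kappa$ vertices have been deleted, and each
remaining component $H$ is $\kappa$-connected.

Remove from $H$, one after another, $2\rho$ sets of fewer than $2a$ vertices,
each a connected dominating set of the current graph. Fewer than $\kappa$
vertices are removed, so the current graph is always connected. The removed sets
are the hubs, and the remaining vertices are the pages.
\end{proof}

Lemmas~\ref{lem:star} and~\ref{lem:alpha} together handle graphs in which the
weight is spread over many vertices and all independent sets are light.

\begin{lemma}\label{lem:weighted}
Let $q,a,\rho\geq1$ be integers, and let $1\leq R\leq m$, with $a\geq3qm/R$ and
$m\geq8a^2\rho$. Put $\theta=1/(24qm)$. Suppose that $w(G)=1$, that
$\alpha_w(G)\leq1/(16R)$, and that every vertex has weight at most $\theta$.
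Then $G$ has $q$ disjoint subgraphs of chromatic number greater than $R$, or $G$
has a $K^*_{2\rho,2m}$ minor.
\end{lemma}

\begin{proof}
Call a set \emph{small} if its weight is at most $1/(4q)$. Delete a maximal
family of disjoint small $R$-dense sets. We may assume that it has fewer than
$q$ members. The remaining graph $G_1$ then has weight at least $3/4$ and has no
small $R$-dense set.

In $G_1$, take a maximal family $\mathcal T$ of disjoint sets that induce
connected bipartite graphs and have weight in $[\theta,2\theta]$. A minimal
connected bipartite set of weight at least $\theta$ has weight at most
$2\theta$, and $(R+1)\theta\leq1/(4q)$. So Lemma~\ref{lem:star} applies to the
vertices of $G_1$ not covered by $\mathcal T$, and their weight is at most $1/8$.

Contract each member of $\mathcal T$, and let $J$ be the graph induced on the
contracted vertices. An independent set of size $i$ in $J$ yields an independent
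set of weight at least $i\theta/2$ in $G$. Hence
$\alpha(J)\leq1/(8R\theta)\leq a$. Apply Lemma~\ref{lem:alpha} to $J$. The
deleted vertices represent weight at most $2\theta m\leq1/8$.

For each remaining component $H$, let $U_H\subseteq V(G_1)$ be its preimage. No
two of these sets touch, so
\[
  \sum_Hw(U_H)\geq\frac12>R\alpha_w(G)\geq R\sum_H\alpha_w(U_H).
\]
Thus some $U_H$ is $R$-dense, and therefore it is not small. It follows that
$v(H)>1/(8q\theta)=3m$. This $H$ is a $\rho$-block of size at least
$3m-4a\rho\geq2m$.
\end{proof}

To pass from weights to colorings, we use the concentrator argument of Kalton
and Roberts~\cite{kr}, who applied it to submeasures. We include the proof in
our setting.

\begin{lemma}\label{lem:kr}
Let $q\geq1$ be an integer. Suppose that a random set $U\subseteq V(G)$ always
satisfies $\chi(U)\geq R$ and contains each vertex with probability at most
$1/(60q^2)$. Then $G$ has $q$ disjoint subgraphs of chromatic number at least
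$R/3$.
\end{lemma}

\begin{proof}
Let $N$ be a large multiple of $q$, and put $b=N/(30q^2)$. By the law of large
numbers, there are outcomes $U_1,\dots,U_N$ such that each vertex lies in at
most $b$ of them. For each $i$, form $A_i$ from three independent uniform
elements of $\{1,\dots,N/q\}$. The probability that some $j\leq b$ of the sets
$A_i$ have a union of size at most $j$ is at most
\[
  \sum_{1\leq j\leq b}\binom Nj\binom{N/q}{j}\Bigl(\frac{jq}{N}\Bigr)^{3j}
  \leq\sum_{1\leq j\leq b}\Bigl(\frac{e^2q^2j}{N}\Bigr)^j
  \leq\sum_{j\geq1}4^{-j}<1.
\]
Fix a choice for which this does not happen. By Hall's theorem, for each vertex
$v$ there are distinct elements $f_v(i)\in A_i$, one for each $i$ with
$v\in U_i$. Put $U_{i,y}=\{v\in U_i:f_v(i)=y\}$. For each $i$, some
$y_i\in A_i$ satisfies $\chi(U_{i,y_i})\geq R/3$. At least $q$ indices $i$ share
the same value of $y_i$, and the corresponding sets $U_{i,y_i}$ are disjoint.
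\end{proof}

It remains to join several blocks into one minor. The next lemma adapts an
argument of Robertson and Seymour~\cite{rs} for complete minors. Recall that a
\emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between
$A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$.

\begin{lemma}\label{lem:root}
Let $G$ be a $z$-connected graph containing a model with at least $2z$ hubs, and
let $Z$ be a set of $z\geq1$ vertices. There are disjoint paths $P_v$ and
distinct hubs $M_v$, for $v\in Z$, such that $P_v$ runs from $v$ to $M_v$, no
other of the paths meets $M_v$, and the paths together meet at most $2z$ pages.
\end{lemma}

\begin{proof}
We prove the conclusion, with every $M_v$ disjoint from $Z$, by induction on
$v(G)$ under weaker hypotheses. The hubs and pages, called \emph{members}, are
disjoint nonempty sets, there are at least $2z$ hubs, and:
\begin{enumerate}
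\item[(a)] each member is connected, or all its components meet $Z$;
\item[(b)] each hub touches each other member, unless both meet $Z$;
\item[(c)] every separation $(A,B)$ with $Z\subseteq A$ and with a member
contained in $B\setminus A$ has order at least $z$.
\end{enumerate}

Suppose first that a separation as in (c) has order $z$ and $A\neq Z$. Put
$Z'=A\cap B$. By (c) and Menger's theorem, $G[A]$ contains $z$ disjoint
$Z$--$Z'$ paths. By (a), a member that meets $B$ and avoids $Z'$ is connected
and lies in $B\setminus A$. By (b), all hubs meet $B$. One of them avoids $Z'$,
so it lies in $B\setminus A$, and then (b) shows that all members meet $B$.

Intersect every member with $B$. Conditions (a) and (b) hold for $G[B]$ and
$Z'$. So does (c), since a separation $(A',B')$ violating it would give the
violating separation $(A\cup A',B')$ of $G$. Apply induction, and extend the
resulting paths back to $Z$. A page that meets $A$ also meets $Z'$, so the
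extension meets no additional page. Hence we may assume that every separation as
in (c) of order $z$ has $A=Z$.

Next, suppose that an edge $e$ has an end outside $Z$ and does not join two
different members. Contract $e$, assigning the new vertex to the member that
contains an end of $e$, if there is one. Conditions (a) and (b) persist. A
violation of (c) would give a separation of $G$ as in (c), of order $z$, with
both ends of $e$ in $A\cap B$. This is impossible because $A=Z$. Thus induction
applies, and the paths lift to $G$.

We may now assume that there is no such edge. By (a), each vertex outside $Z$ is
isolated or forms a member by itself. At least $z$ hubs are single vertices
outside $Z$. If some $Z_0\subseteq Z$ had a set $W$ of fewer than $|Z_0|$
neighbors outside $Z$, then $(Z\cup W,V(G)\setminus Z_0)$ would violate (c). By
Hall's theorem, $Z$ can therefore be matched to single-vertex members outside
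$Z$. Extend each matching edge that ends in a page to an unused hub outside $Z$.
These paths meet at most $z$ pages in $Z$ and at most $z$ other pages.
\end{proof}

The rerouting in the next proof follows the use of woven subgraphs in~\cite{dp}.

\begin{lemma}\label{lem:merge}
Let $s,q\geq1$ and $\rho\geq10qs$ be integers. If a $\rho$-connected graph $G$
contains disjoint $\rho$-blocks $H_1,\dots,H_q$ of sizes $N_1,\dots,N_q$, then
$G$ has a $K^*_{s,N}$ minor with $N=\sum_iN_i-q\rho$.
\end{lemma}

\begin{proof}
Choose distinct vertices $a_{ij},b_{ij}\in V(H_i)$ for $1\leq j\leq s$. By
Theorem~\ref{thm:tw}, there are disjoint paths $P_{ij}$ from $a_{ij}$ to
$b_{i+1,j}$, where $i$ is taken modulo $q$.

For $i=1,\dots,q$ in turn, let $Z_i$ consist of the first and last vertices in
$H_i$ of the current paths that meet $H_i$. Then $|Z_i|\leq2qs$. By
Lemma~\ref{lem:root}, $H_i$ contains a model with a hub $D_v\ni v$ for each
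$v\in Z_i$, and with at least $N_i-\rho$ pages. If a path has first vertex $u$
and last vertex $v\neq u$ in $H_i$, replace its segment from $u$ to $v$ by a
path in $D_u\cup D_v$. The paths keep their ends and remain disjoint. Each meets
$H_i$ only in its own hubs, and later steps add no vertex of $H_i$.

Finally, let the $j$th hub be the union, over all $i$, of $P_{ij}$,
$D_{a_{ij}}$ and $D_{b_{ij}}$. These $s$ sets are disjoint and connected. They
touch each other and all the retained pages.
\end{proof}

We now have all the ingredients for the dichotomy, which we repeat here.

\begin{restated}
There is an absolute constant $C_{\ref{thm:dichotomy}}$ with the following
property. If $s\geq1$ is an integer and
$\chi(G)\geq m\geq C_{\ref{thm:dichotomy}}s$, then $\omega(G)\geq2m/3$ or $G$
has a $K^*_{s,\,1.1m}$ minor.
\end{restated}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Write $C=C_{\ref{thm:list}}$, and define the absolute constants
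\[
  q_1=\lceil400C\rceil,\quad j=\lceil\log_2(60q_1^2)\rceil,\quad
  \delta=\frac1{1700j},\quad q_2=\Bigl\lceil\frac{4C}{\delta}\Bigr\rceil,\quad
  a=5100jq_2.
\]
Let $C_{\ref{thm:dichotomy}}=2400a^3$ and $\rho=10as$, so that
$m\geq240a^2\rho$. By Theorem~\ref{thm:nguyen}, we may pass to a subgraph and
assume that $G$ is $\rho$-connected and $\chi(G)\geq0.99m$. Suppose that $G$ has
no $K^*_{s,\,1.1m}$ minor. By Lemma~\ref{lem:merge},
\begin{equation}\label{eq:blocks}
  \text{any at most $a$ disjoint $\rho$-blocks in $G$ have total size less than $1.15m$.}
\end{equation}

Let $R'\geq\delta m$, and note that $\rho\leq R'/(8C)$. By
Theorems~\ref{thm:nguyen} and~\ref{thm:list}, a subgraph of chromatic number at
least $R'$ contains a $\rho$-block of size at least
$(R'-2\rho)/C-2\rho\geq R'/(2C)$. Hence \eqref{eq:blocks} implies that
\begin{equation}\label{eq:nopack}
\begin{gathered}
  \text{$G$ has neither $q_1$ disjoint subgraphs with $\chi\geq m/100$}\\
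  \text{nor $q_2$ disjoint subgraphs with $\chi\geq\delta m$.}
\end{gathered}
\end{equation}

Put $R=\delta m$ and $\theta=1/(24q_2m)$. Call a set \emph{cheap} if it is the
union of $\lceil16R\rceil$ independent sets and at most $2/\theta$ further
vertices. We claim that, for every weighting with $w(G)=1$, some cheap set has
weight at least $1/2$. Delete all vertices of weight at least $\theta/2$, and
then delete an independent set of maximum weight $\lceil16R\rceil$ times. The
deleted set is cheap. If its weight is less than $1/2$, then every independent
set in the remainder has weight at most $1/(32R)$. After normalizing its weight
to one, the remainder satisfies the hypotheses of Lemma~\ref{lem:weighted} with
$q=q_2$. Both outcomes of that lemma have been excluded, so the claim holds.

By the minimax theorem, there is a random cheap set containing each vertex with
probability at least $1/2$. Let $U$ be the complement of the union of $j$
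independent copies of it. Each vertex lies in $U$ with probability at most
$1/(60q_1^2)$. By Lemma~\ref{lem:kr} and \eqref{eq:nopack}, some outcome has
$\chi(U)<0.03m$. The $j$ cheap sets in this outcome consist of at most
$17jR=m/100$ independent sets and a set $X$ with $|X|\leq2j/\theta\leq am/100$.
Consequently $\chi(X)\geq0.95m$.

Delete from $X$ a maximal family of disjoint independent sets of size $a$. It
has at most $m/100$ members, so the remaining set $Z$ satisfies $\alpha(Z)<a$
and $\chi(Z)\geq0.94m$. By Lemma~\ref{lem:alpha} and \eqref{eq:blocks},
\[
  |Z|<1.15m+12a^2\rho\leq1.2m.
\]
A maximal matching in the complement of $G[Z]$ has at most $|Z|-\chi(Z)$ edges.
The vertices it misses form a clique of $G$ of size at least
$2\chi(Z)-|Z|\geq0.68m$.
\end{proof}

\section{Proofs of main results}\label{sec:main}

Both results rest on the following consequence of Theorem~\ref{thm:dichotomy}.

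\begin{lemma}\label{lem:gap}
There is an absolute integer $C_{\ref{lem:gap}}$ such that, for every integer
$s\geq1$, every $C_{\ref{lem:gap}}s$-connected graph $G$ with
$\chi(G)\geq\omega(G)+C_{\ref{lem:gap}}s$ has a $K^*_{s,\chi(G)}$ minor.
\end{lemma}

\begin{proof}
Put $\rho=30s$, $\omega=\omega(G)$ and $x=\chi(G)-\omega$. Choose
$C_{\ref{lem:gap}}$ so that
$C_{\ref{lem:gap}}s\geq(2C_{\ref{thm:dichotomy}}+80)\rho$. Let $K$ be a maximum
clique.

Consider any set $W\subseteq V(G)\setminus K$ with $\chi(W)\geq x$. It contains
a $\rho$-connected subgraph of chromatic number at least $x-2\rho$. Applying
Theorem~\ref{thm:dichotomy} with $2\rho$ hubs, we find in $W$ either a clique of
size at least $0.6x$ or a $\rho$-block of size at least $1.05x$. In the second
case, apply Lemma~\ref{lem:merge} to this block and $K$, omitting $K$ if
$\omega\leq2\rho$. This gives $s$ hubs and at least
$\omega+1.05x-4\rho\geq\chi(G)$ pages. So we may assume that the first case
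always occurs.

Taking $W=V(G)\setminus K$ gives a clique $K'$ of size at least $0.6x$. The graph
$G[K\cup K']$ is the complement of a bipartite graph, so it is perfect and hence
$\omega$-colorable. Therefore $G-K-K'$ still has chromatic number at least $x$,
and it contains a clique $K''$ of size at least $0.6x$. Lemma~\ref{lem:merge},
applied to $K$, $K'$ and $K''$, gives $s$ hubs and at least
$\omega+1.2x-9\rho\geq\chi(G)$ pages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that $\chi(G)\geq t+4C_{\ref{lem:gap}}s$. By Theorem~\ref{thm:nguyen},
$G$ has a $C_{\ref{lem:gap}}s$-connected subgraph $H$ with
$\chi(H)\geq t+2C_{\ref{lem:gap}}s$. Since $\omega(H)<s+t$,
Lemma~\ref{lem:gap} gives a $K^*_{s,t}$ minor, a contradiction.
\end{proof}

For the exact bound we cannot afford to lose colors when passing to a connected
subgraph, so we use a critical minor. A graph is \emph{$k$-contraction-critical}
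if it has chromatic number $k$ and all its proper minors are $(k-1)$-colorable.

\begin{theorem}[Kawarabayashi~\cite{kawarabayashi}]\label{thm:critical}
Every $k$-contraction-critical graph other than $K_k$ is
$\lceil2k/27\rceil$-connected.
\end{theorem}

We also use the following case of the density increment theorem of Norin, Postle
and Song.

\begin{theorem}[Norin--Postle--Song~\cite{nps}]\label{thm:nps}
There is an absolute constant $C_{\ref{thm:nps}}$ with the following property.
Let $G$ have density $d\geq C_{\ref{thm:nps}}$ and no minor of density at least
$D$, and put $\sigma=D/d$. Then $G$ has a subgraph with at most
$C_{\ref{thm:nps}}\sigma^2D$ vertices and density at least
$d/(C_{\ref{thm:nps}}\sigma)$.
\end{theorem}

Lemma~\ref{lem:gap} shows that a critical counterexample has a clique $K$ that
accounts for all but $O(s)$ colors. We color the other vertices with the colors
of their non-neighbors in $K$. If too many vertices remain uncolored, we attach
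color classes to $K$ as the leaves of stars, and contract these to obtain the
hubs.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $k=s+t$ and $\lambda=\log\log k$. Fix a sufficiently large absolute constant
$B$. If $C_{\ref{thm:exact}}$ is large enough, then $k$ is as large as we wish in
terms of $B$, and $s\leq k/(B\lambda)$. The latter follows by considering the
cases $k\leq s^2$ and $k>s^2$. Increasing $s$ while keeping $k$ fixed only adds
edges to $K^*_{s,k-s}$. We may therefore assume that
\[
  s=\lfloor k/(B\lambda)\rfloor,\qquad\text{and in particular}\qquad k\leq s\log k.
\]

Suppose that the theorem fails. Passing to a minor, we obtain a
$k$-contraction-critical graph $G$ with no $K^*_{s,t}$ minor. Let $K$ be a
maximum clique, and put $x=k-|K|\geq1$ and $Y=V(G)\setminus K$. By
Theorem~\ref{thm:critical} and Lemma~\ref{lem:gap}, we have
$x<C_{\ref{lem:gap}}s$. We use the following count repeatedly.

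\begin{enumerate}
\item[$(*)$] Let $g\geq0$. Suppose that a model has $s$ hubs, each meeting $K$
and together containing at most $(g+1)s$ vertices of $K$, and that all its pages
lie in $Y$. Then it has fewer than $x+gs$ pages.
\end{enumerate}
Indeed, the unused vertices of $K$ are additional pages, and
$|K|-(g+1)s+x+gs=t$.

Next, we claim that $h(G[Y])<(C_{\ref{lem:gap}}+4)s$. Otherwise $G[Y]$ has a
model with $2s$ hubs and $(C_{\ref{lem:gap}}+2)s$ pages. Apply
Lemma~\ref{lem:root} in $G$ to a set of $s$ vertices of $K$, and shorten each
path so that it starts at its last vertex in $K$. At least $x$ pages survive,
contrary to $(*)$ with $g=0$. By the theorem of Kostochka~\cite{kostochka84} and
Thomason~\cite{thomason}, it follows that every minor of $G[Y]$ has density less
than $k\log k$.

We will color $G$ with $k-1$ colors. The vertices of $K$ serve as their own
colors, and there are $x-1$ \emph{spare} colors. For $v\in Y$, let $L(v)$ be the
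set of non-neighbors of $v$ in $K$. Put
\[
  p_1=1/9,\qquad p_2=1/\log k,\qquad p_{i+1}=p_i^2\quad(i\geq2).
\]
Let $I$ be the least index with $p_I\leq k^{-1/40}$. Then $I\leq2\lambda$ and
$p_I\geq k^{-1/20}$. Since $B$ is large, we can choose pairwise disjoint subsets
$P_0,\dots,P_I,Q_2,\dots,Q_I$ of $K$ with
\[
  |P_0|=|P_1|=\lfloor k/8\rfloor,\qquad |P_i|=243s,\qquad |Q_i|=2s\qquad(2\leq i\leq I).
\]
For $1\leq i\leq I$, let $Y_i$ be the set of vertices
$v\in Y\setminus(Y_1\cup\dots\cup Y_{i-1})$ with $|L(v)\cap P_i|\geq p_i|P_i|$.
Let $Y_{I+1}$ be the rest of $Y$. Thus
\begin{equation}\label{eq:sparse}
  |L(v)\cap P_{i-1}|<p_{i-1}|P_{i-1}|\qquad(v\in Y_i,\ 2\leq i\leq I+1).
\end{equation}
By Theorem~\ref{thm:list} and the bound on $h(G[Y])$, we can color $Y_1$ from
the lists $L(v)\cap P_1$.

Put $g_2=\lceil20\lambda\rceil$, and $g_i=81$ for $i\geq3$.

\medskip\noindent\textbf{Claim 1.}
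\emph{Let $2\leq i\leq I+1$. Let $\mathcal F_1,\dots,\mathcal F_s$ be families,
each consisting of at most $p_i^{-20}$ subsets of $P_{i-1}$ of size at most
$2p_{i-1}|P_{i-1}|$. Then there are disjoint sets
$D_1,\dots,D_s\subseteq P_{i-1}$ of size $g_i$ such that $D_j$ is contained in
no member of $\mathcal F_j$.}

Choose the vertices one at a time. Since $3g_is\leq|P_{i-1}|$, at least two
thirds of $P_{i-1}$ is always unused. By averaging, we can choose the next vertex
of $D_j$ so that the number of members of $\mathcal F_j$ containing $D_j$ is
multiplied by at most $3p_{i-1}$. Finally, $(3p_{i-1})^{g_i}p_i^{-20}<1$. This
is immediate for $i=2$, and for $i\geq3$ it follows from
$3p_{i-1}\leq\sqrt{p_{i-1}}$. Claim~1 is proved.

\medskip
For the next two claims, fix $2\leq i\leq I$ and put $F=1/p_i$, so that
$\log k\leq F\leq k^{1/20}$.

\medskip\noindent\textbf{Claim 2.}
\emph{There is a set $X_i\subseteq Y_i$ with $|X_i|\leq sF^{18}$ such that
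$Y_i\setminus X_i$ can be colored from the lists $L(v)\cap P_i$.}

Take a maximal family of disjoint subgraphs of $G[Y_i]$, each with at most
$sF^9$ vertices and density at least $s/F^5$. Let $X_i$ be its vertex set. By
Theorem~\ref{thm:nps} with $D=sF^2\geq k\log k$, the graph $G[Y_i\setminus X_i]$
has no subgraph of density at least $s/F$. Its lists have size at least
$243s/F$, so it can be colored greedily. It remains to show that the family has
fewer than $F^9$ members.

Let $H$ be a member, and put $M=\lceil s/F^6\rceil$. By Mader's
theorem~\cite{mader} that density $2\kappa$ forces a $\kappa$-connected subgraph,
$H$ has a $10M$-connected subgraph $H'$. Choose a set $W$ of $M$ vertices of
$H'$. Let $\Lambda_H$ be the set of vertices of $P_{i-1}$ that belong to $L(v)$
for at least half of the vertices $v\in W$. By \eqref{eq:sparse},
$|\Lambda_H|\leq2p_{i-1}|P_{i-1}|$.

As long as at most $M/4$ vertices of $W$ have been used, every vertex of
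$P_{i-1}\setminus\Lambda_H$ has at least $M/4$ unused neighbors in $W$. Hence at
most $4\log k$ unused vertices, chosen greedily, dominate
$P_{i-1}\setminus\Lambda_H$. In this way we obtain at least
$\lfloor M/(16F)\rfloor\geq s/F^8$ disjoint subsets of $W$, each dominating
$P_{i-1}\setminus\Lambda_H$.

Give each vertex $v$ of these subsets its own neighbor $v'\in V(H')\setminus W$.
Order each subset cyclically, and use Theorem~\ref{thm:tw} in $H'$ to join each
$v'$ to the successor of $v$ by disjoint paths. Thus $H$ contains at least
$s/F^8$ disjoint connected sets, each dominating $P_{i-1}\setminus\Lambda_H$.

If the family has at least $F^9$ members, select $\lceil F^9\rceil$ of them, and
apply Claim~1 with every $\mathcal F_j$ consisting of their sets $\Lambda_H$. The
sets $D_j$ are then the hubs of a model with at least $sF\geq k$ pages in $Y$.
This contradicts $(*)$ and proves Claim~2.

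\medskip\noindent\textbf{Claim 3.}
\emph{All but a set $U_i$ of fewer than $x+g_is$ vertices of $X_i$ can be colored
from the lists $L(v)\cap Q_i$.}

For each $c\in Q_i$ in turn, give color $c$ to a maximal independent set $S_c$
among the uncolored vertices $v\in X_i$ with $c\in L(v)$. Let $U_i$ be the set
left uncolored. Every vertex of $U_i$ has a neighbor in $\{c\}\cup S_c$, for each
$c\in Q_i$.

At least $s$ of the $2s$ sets $S_c$ have size at most $F^{18}$. For $s$ such
colors $c$, Claim~1 and \eqref{eq:sparse} give disjoint sets
$D_c\subseteq P_{i-1}$ of size $g_i$ such that $D_c$ dominates $S_c$. The sets
$\{c\}\cup D_c\cup S_c$ are disjoint and connected. They are the hubs of a model
whose pages are the vertices of $U_i$. Claim~3 now follows from $(*)$.

\medskip
We also have $|Y_{I+1}|<x+81s$. Otherwise, choose
$x+81s\leq k\leq p_{I+1}^{-20}$ of its vertices. Claim~1 and \eqref{eq:sparse}
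give $s$ disjoint subsets of $P_I$ of size $81$, each dominating the chosen
vertices, contrary to $(*)$.

The set of uncolored vertices is now $U=U_2\cup\dots\cup U_I\cup Y_{I+1}$. Since
$B$ is large,
\[
  |U|\leq I(x+81s)+g_2s\leq k/20.
\]
We give the vertices $v\in U$ distinct colors, each either spare or in
$L(v)\cap P_0$. If this is impossible, Hall's theorem gives a set
$U'\subseteq U$ with
\[
  x-1+\Bigl|P_0\cap\bigcup_{v\in U'}L(v)\Bigr|<|U'|.
\]
Then $|U'|\geq x$, and at least $|P_0|-|U|\geq s$ vertices of $P_0$ are adjacent
to every vertex of $U'$. This contradicts $(*)$ with $g=0$.

The different stages use disjoint sets of colors, and no vertex of $Y$ receives
the color of a neighbor in $K$. We have therefore colored $G$ properly with
$|K|+x-1=k-1$ colors, a contradiction.
\end{proof}

\medskip
\noindent\textbf{Statement of AI Use.}
The proofs and the text of this manuscript were produced by an AI system.

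\end{document}
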